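\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Hamiltonian stationary torus fibrations with nodes\\ in Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit Lagrangian torus fibration of the K\"ahler--Einstein
surface $\CP^1\times\CP^1$ which has focus-focus singularities and whose
fibres are Hamiltonian stationary. Its smooth fibres are embedded and not
homogeneous. They include a one-parameter family of exotic tori whose mean
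curvature tends uniformly to zero. Conversely, we prove without any symmetry
assumption that the other four K\"ahler--Einstein Hermitian symmetric surfaces
carry no such fibration, even on an open subset. In $\CP^1\times\CP^1$ there
is at most one nodal fibre, and it is unique up to isometry.
\end{abstract}

\section*{Introduction}

A Lagrangian submanifold of a K\"ahler manifold is Hamiltonian stationary
when no Hamiltonian deformation changes its volume to first order \cite{O}.
F.~H\'elein and P.~Romon \cite{HR2} proved that this equation is an integrable
system in five spaces: $\C^2$, $\CP^2$, the complex hyperbolic plane,
$\CP^1\times\CP^1$ and the bidisc, each with its symmetric K\"ahler--Einstein
metric. Immersed tori in the first two spaces are plentiful and well described
\cite{CU1,HR1,HR3,HM}. Much less is known about embedded tori other than the
orbits of a torus of isometries. Y.~Luo, H.~Ma and J.~Yin recently showed that
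an embedded minimal Lagrangian torus in $\CP^2$ is such an orbit \cite{LMY1}.
They have also proposed a proof of Oh's conjecture that this orbit minimizes
area in its Hamiltonian isotopy class \cite{LMY2}.

One reason for studying the equation is that it generalizes the special
Lagrangian equation. In mirror symmetry special Lagrangian tori occur as the
fibres of fibrations \cite{SYZ}, and much of the geometry is carried by the
singular fibres. In complex dimension two the basic ones are pinched tori,
also called nodal or focus-focus fibres. When the Einstein constant is not
zero, minimality fixes the periods of a Lagrangian torus, so such fibrations
cannot have minimal fibres. Hamiltonian stationary fibres are the natural
substitute. Toric moment maps give examples, and E.~Legendre and Y.~Rollin
\cite{LR} have studied their deformations. These have no nodal fibres, and we
know of no earlier nodal example with nonzero Einstein constant.

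This paper decides in which of the five spaces nodal examples exist.
Theorem~\ref{main} gives one on $\CP^1\times\CP^1$. In affine coordinates its
fibres are
\[
\frac{|z_1|^2}{1+|z_1|^2}+\frac{|z_2|^2}{1+|z_2|^2}=\mathrm{const},
\qquad
\left|\frac{z_1-z_2}{z_1+z_2}\right|=\mathrm{const}.
\]
None of the smooth fibres is flat. By Theorem~\ref{exotic}, some of them cannot
be mapped to a product of circles by any symplectomorphism, although their mean
curvature is as small as we please. Thus in $\CP^1\times\CP^1$ an embedded
Hamiltonian stationary torus need not be an orbit, either metrically or
symplectically. Theorem~\ref{rigid} is the converse. It excludes the four other
spaces and shows that every nodal fibre is congruent to ours.

The description of Lagrangian tori by a moment map and a curve in a pencil is
well known. See the work of Y.~Eliashberg and L.~Polterovich \cite{EP},
E.~Goldstein \cite{Go}, M.~Gross \cite{Gr} and especially D.~Auroux \cite{A}.
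Our fibres are special Lagrangian in Auroux's sense for the meromorphic form
$dz_1\wedge dz_2/(z_1^2-z_2^2)$. That property does not involve the
K\"ahler--Einstein volume, and the new point is that these tori are stationary
for it. We reduce the equation to one for curves as in \cite{HL,D}, and we
distinguish tori by the method of Yu.~Chekanov \cite{C1,CS}.

These results do not settle the two main open questions in this area that
motivated them. We neither classify the embedded Hamiltonian stationary tori of
$\C^2$ and $\CP^2$, nor decide Oh's conjecture for the Clifford torus in higher
dimensions.

\section{Invariant Lagrangians and weighted curves}

Let $L$ be a Lagrangian submanifold of a K\"ahler manifold $(M,J,\omega)$. We
write $H$ for the trace of its second fundamental form and
$\sigma=(\iota_H\omega)|_L$. Up to sign, the first variation of volume along the
Hamiltonian field of a function $f$ is $\int_L f\,d^*\sigma$. So $L$ is
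Hamiltonian stationary if and only if $d^*\sigma=0$. If $M$ is Einstein, then
$\sigma$ is closed. In $\C^2$ we have $\sigma=\pm d\beta$, where the Lagrangian
angle $\beta$ is the argument of $dz_1\wedge dz_2$ on an oriented tangent frame.
See \cite{O,HR2} for these facts.

\subsection{Reduction by a torus}\label{reduction}

Consider an open subset of $(\C^*)^n$, with coordinates
\[
w=e^{\rho+i\psi},\qquad w_j=e^{\rho_j+i\psi_j}\quad(2\le j\le n),
\]
which is invariant under the rotation torus $T^n$. Let it carry a K\"ahler form
\[
\omega=dx\wedge d\psi+\sum_{j=2}^n dx_j\wedge d\psi_j ,
\]
where $x$ and the $x_j$ are invariant functions. Let $K$ be the subtorus which
rotates $w_2,\dots,w_n$, and let $Z$ be a level set of its moment map
$(x_2,\dots,x_n)$. We assume that $w$ induces a bijection from $Z/K$ to $\C^*$.

Denote the volumes of the orbits of $T^n$ and of $K$ by $(2\pi)^nF$ and
$(2\pi)^{n-1}V$. On $Z$ the quantities $x$, $F$ and $V$ depend only on $\rho$, and
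$\omega|_Z=dx\wedge d\psi$. Hence every embedded curve $c\subset\C^*$ defines an
embedded Lagrangian submanifold
\[
L_c=Z\cap w^{-1}(c).
\]
We parametrize $c$ by arc length $s$ for the flat metric $d\rho^2+d\psi^2$.

\begin{lemma}\label{clairaut}
The volume of $L_c$ is $(2\pi)^{n-1}\int_cF\,ds$. Suppose that the zeros of
$\rho'$ are isolated and that, for some real number $\kappa$,
\begin{equation}\label{integral}
F\psi'-\kappa x\quad\hbox{is constant along }c.
\end{equation}
Then $L_c$ is Hamiltonian stationary, and the component of $H$ tangent to $Z$ has
length $|\kappa|/V$.
\end{lemma}
\emph{Proof.} Let $Y$ be the vector tangent to the $T^n$-orbit and orthogonal to
the $K$-orbit such that $d\psi(Y)=1$. Then $F=|Y|V$. The vectors $Y$ and $JY$ span
the orthogonal complement of the $K$-orbit in $TZ$, and $d\log w$ sends them to
$i$ and $-1$. So $Z/K\to\C^*$ is a diffeomorphism and the quotient metric is
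$|Y|^2(d\rho^2+d\psi^2)$. This gives the volume formula.

Now consider the functional
\begin{equation}\label{functional}
\int_cF\,ds-\kappa\int_c x\,d\psi .
\end{equation}
Its Euler--Lagrange expressions satisfy $\rho'E_\rho+\psi'E_\psi=0$, because it does
not depend on the parametrization. Condition (\ref{integral}) says that $E_\psi=0$.
Hence $E_\rho=0$ wherever $\rho'\ne0$, and so everywhere. Thus $c$ is critical for
(\ref{functional}).

Let $f$ be a $K$-invariant function with compact support on $L_c$, and extend it to
a $K$-invariant Hamiltonian. Its flow preserves $Z$ and induces a Hamiltonian
deformation of $c$ for the form $dx\wedge d\psi$. The first variation of
$\int x\,d\psi$ is then zero, and therefore so is that of the volume. It follows
that $d^*\sigma$ is orthogonal to all such $f$. Being itself $K$-invariant, it
vanishes.

Finally, move $c$ with an arbitrary normal speed $a$ for the quotient metric, whose
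length element we denote by $d\ell$. Let $h$ be the component of $H$ in that normal
direction. Up to sign, the first variations of $\int F\,ds$ and $\int x\,d\psi$ are
$\int ahV\,d\ell$ and $\int a\,d\ell$. Criticality gives $|h|V=|\kappa|$. \bbox

\subsection{A criterion for round circles}

The function
\[
\tau(w)=\frac{2\Re w}{1+|w|^2}=\frac{\cos\psi}{\cosh\rho}
\]
is a height function on the Riemann sphere, with extrema at $w=\pm1$. For $|t|<1$
its level set $\{\tau=t\}$ is the circle $|w-1|^2/|w+1|^2=(1-t)/(1+t)$. Let $c_t$ be
the part of this circle in $\C^*$. It is the whole circle unless $t=0$.

\begin{proposition}\label{circles}
Suppose that $F\sinh\rho=Ax+B$ on $Z$, for some constants $A$ and $B$. Then for every
$t\in(-1,1)$ the curve $c_t$ satisfies (\ref{integral}) with
$\kappa=At/\sqrt{1-t^2}$, and $L_{c_t}$ is Hamiltonian stationary.
\end{proposition}
\emph{Proof.} The curve has the equation $t\cosh\rho-\cos\psi=0$. Along it the
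gradient $(t\sinh\rho,\sin\psi)$ of the left side has squared length
\[
t^2\sinh^2\rho+1-t^2\cosh^2\rho=1-t^2 .
\]
So for one choice of orientation
\[
(\rho',\psi')=\frac{(-\sin\psi,\;t\sinh\rho)}{\sqrt{1-t^2}},
\qquad
F\psi'=\frac{t\,(Ax+B)}{\sqrt{1-t^2}} .
\]
The function $\rho'$ has at most two zeros, so Lemma~\ref{clairaut} applies. \bbox

\section{The fibration of $\CP^1\times\CP^1$}

\subsection{Construction}\label{construction}

Let $M=\CP^1\times\CP^1$ be the product of two unit spheres. In affine coordinates
$z_j=r_je^{i\theta_j}$ its metric and K\"ahler form are
\[
\sum_{j=1}^2\frac{4|dz_j|^2}{(1+r_j^2)^2},\qquad
\omega=\sum_{j=1}^2dI_j\wedge d\theta_j,\qquad I_j=\frac{2r_j^2}{1+r_j^2}.
\]
The function $\mu=I_1+I_2$ takes values in $[0,4]$ and generates the diagonal
rotation. The map $w=z_1/z_2$, with values in $\CP^1$, is defined away from $(0,0)$
and $(\infty,\infty)$. These are the two points where $\mu(4-\mu)=0$. We set
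\[
\Phi=\big(\mu,\;\mu(4-\mu)\,\tau(w)\big):M\longrightarrow
\mathcal B=\{(m,y):\ |y|\le m(4-m)\}.
\]
This map is continuous, and it is real analytic away from those two points. Its
fibres over the interior of $\mathcal B$ are the sets
\[
L_{m,t}=\{\mu=m,\ \tau(w)=t\},\qquad 0<m<4,\quad -1<t<1 .
\]

\begin{definition}\label{node}
A point of a symplectic four-manifold is a \emph{node} (or focus-focus point) of a
smooth map to $\R^2$ if the following holds. The differential of the map vanishes
there, and there are real linear identifications of the tangent space with
$\{(a,b)\in\C^2\}$ and of $\R^2$ with $\C$ for which the quadratic part of the map is
$ab$ and the symplectic form is a multiple of $\Im(da\wedge db)$.
\end{definition}

\begin{theorem}\label{main}
The map $\Phi$ has the following fibres.
\begin{enumerate}
\item[(i)] For $(m,t)\ne(2,0)$, the fibre $L_{m,t}$ is regular. It is an embedded
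Hamiltonian stationary Lagrangian torus. It is not flat, and hence not homogeneous.
\item[(ii)] The fibre $L_{2,0}$ is the union of the two totally geodesic Lagrangian
spheres $\{\bar z_1z_2=\pm i\}$. They meet at $(0,\infty)$ and $(\infty,0)$. These
points are nodes of $\Phi$, and the other points of the fibre are regular.
\item[(iii)] Over the boundary of $\mathcal B$ the fibres are circles, except at the
two corners, where they are points.
\end{enumerate}
\end{theorem}
\emph{Proof.} We first determine the fibres. For $0<m<2$ the set $\{\mu=m\}$ is a
star-shaped three-sphere in the chart $\C^2$, and $w$ is its Hopf map. So $L_{m,t}$
is a regular fibre and a torus, while $t=\pm1$ gives circles. The holomorphic
isometry
\[
\iota(z_1,z_2)=(1/z_1,1/z_2)
\]
changes $\mu$ into $4-\mu$ and preserves $\tau(w)$, which covers the case $2<m<4$.

The set $\{\mu=2\}$ consists of $(0,\infty)$, $(\infty,0)$ and the hypersurface
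$\{r_1r_2=1\}$ of $(\C^*)^2$. The map $w$ makes this hypersurface a principal circle
bundle over $\C^*$. For $t\ne0$ we therefore obtain tori and circles as before. For
$t=0$ we obtain $\theta_1-\theta_2=\pm\pi/2$, that is $\bar z_1z_2=\pm i$. These are
graphs of orientation reversing isometries, so they are totally geodesic and
Lagrangian.

Next we apply Section~\ref{reduction} on $(\C^*)^2$, with $w=z_1/z_2$ and $w_2=z_2$.
Here $x=I_1$ and $x_2=\mu$. On the level $\mu=m$ we have
\begin{equation}\label{key}
F\sinh\rho=\frac{4r_1r_2}{(1+r_1^2)(1+r_2^2)}\cdot\frac{r_1^2-r_2^2}{2r_1r_2}
=I_1-I_2=2x-m .
\end{equation}
By Proposition~\ref{circles}, the surface $L_{m,t}\cap(\C^*)^2$ is Lagrangian and
Hamiltonian stationary. It is dense in $L_{m,t}$, so the same is true of each smooth
fibre.

The induced metric is locally $d\ell^2+V(\ell)^2d\theta^2$, with curvature
$-V_{\ell\ell}/V$. Since $V$ is periodic, the torus is flat only if $V$ is constant.
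But
\[
V^2=\sum_jI_j(2-I_j)=2m-\tfrac12m^2-\tfrac12(I_1-I_2)^2,
\]
and $I_1-I_2$ vanishes at some points of $L_{m,t}$ and not at others.

It remains to check that the two singular points are nodes. They are exchanged by
$\iota$. Near $(0,\infty)$ use the coordinates $z=z_1$ and $\zeta=1/z_2$, and put
$a=z+i\bar\zeta$, $b=\bar z+i\zeta$. Up to terms of order four,
\[
\tfrac12(\mu-2)+i\tau(w)=|z|^2-|\zeta|^2+2i\Re(z\zeta)=ab .
\]
At the origin
$\omega=2i(dz\wedge d\bar z+d\zeta\wedge d\bar\zeta)=-2\Im(da\wedge db)$. \bbox

\subsection{The exotic fibres}

For $0<a,b<4\pi$ let $P(a,b)=\{2\pi I_1=a,\ 2\pi I_2=b\}$. Every product of two
embedded circles is Hamiltonian isotopic to one of these tori. The group
$H_2(M,P(a,b))$ is generated by four discs of Maslov index $2$, with areas $a$, $b$,
$4\pi-a$ and $4\pi-b$. Unless $a=b=2\pi$, the displacement energy is
\begin{equation}\label{energy}
e(P(a,b))=\min(a,\,b,\,4\pi-a,\,4\pi-b).
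\end{equation}
The upper bound comes from displacing one factor. The lower bound is Chekanov's
theorem \cite{C2} that $e$ is at least the least area of a nonconstant holomorphic
sphere, or disc with boundary on the torus. See also \cite{CS}.

\begin{theorem}\label{exotic}
For $0<t<1$, no symplectomorphism of $M$ maps $L_{2,t}$ to a product of circles, or
to $L_{2,t'}$ with $0<t'<1$ and $t'\ne t$. Moreover
\[
\max_{L_{2,t}}|H|^2=\frac{t}{1-t}.
\]
\end{theorem}
\emph{Proof.} For $t>0$ the set $\{\tau\ge t\}$ is a disc in $\C^*$. Lift it to the
level $\mu=m$ by requiring $z_2$ to be real and positive. This gives a smooth family
of discs $D_{m,t}$ with boundary on $L_{m,t}$. Let $s(m,t)>0$ be their symplectic
area, and write $s=s(2,t)$. This number is strictly decreasing in $t$.

For $m\le2$ the reduced space has total area $2\pi m$. The symmetry $w\mapsto-w$
shows that $s(m,t)<\pi m$. If $m<2$, the reduced space is a smooth sphere, in which
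$c_t$ is Hamiltonian isotopic to the parallel $2\pi x=s(m,t)$. The circle action on
that level is free, so the isotopy lifts to a Hamiltonian isotopy of $M$. Hence
$L_{m,t}$ is Hamiltonian isotopic to $P(s(m,t),\,2\pi m-s(m,t))$. From
(\ref{energy}) and the symmetry $\iota$ we get
\begin{equation}\label{germ}
e(L_{m,t})=s(m,t)\qquad(m\ne2,\ 0<t<1).
\end{equation}

Fix $L=L_{2,t}$. Lagrangian tori close to $L$ are graphs of small closed one-forms in
a Weinstein neighbourhood, and cohomologous forms give Hamiltonian isotopic tori. So
$e$ defines a germ of function at $0\in H^1(L;\R)$, and this germ is a symplectic
invariant \cite{C1}. The neighbouring fibres of $\Phi$ realize all small classes. By
Stokes' theorem the area of $D_{m,t'}$ is an affine function of the class of
$L_{m,t'}$. Thus (\ref{germ}) shows that, on a dense open set, the germ is an affine
function with value $s$ at $0$. This distinguishes the tori $L_{2,t}$ from one
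another.

Suppose now that a symplectomorphism maps $L$ to $P(a,b)$. We may assume that
$a\le b\le2\pi$. Comparison of the germs with (\ref{energy}) gives $a=s<2\pi$. It
also gives $a\ne b$, since the minimum of two independent coordinates is not affine.
Therefore
\begin{equation}\label{gap}
0<b-a<4\pi-2s ,
\end{equation}
and $b-a$ is the area of a relative class of Maslov index zero.

On the other hand, $H_2(M,L)$ is generated by the two factor spheres, the disc
$D_{2,t}$, and a disc $E$ in a complex line through $(0,0)$ bounded by an orbit. Each
sphere has area $4\pi$ and Maslov index $4$. So has $E$: its area is $2\pi\mu=4\pi$,
and along its boundary the tangent plane of $L$ is rotated by the scalars
$e^{i\theta}$. Over $D_{2,t}$ the bundle $TM$ splits into the complexified orbit
direction and the tangent bundle of the reduced disc, so $D_{2,t}$ has Maslov index
$2$. The areas of the classes of Maslov index zero thus form the group
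$(4\pi-2s)\Z$. This contradicts (\ref{gap}).

Finally we compute $H$. Let $X$ generate the diagonal rotation. The holomorphic
isometry $(z_1,z_2)\mapsto(1/z_2,1/z_1)$ preserves each orbit in $\{\mu=2\}$ and
sends $X$ to $-X$. It preserves $\sigma$, so $\sigma(X)=0$ on $L$. In other words $H$
is tangent to $\{\mu=2\}$. There $V^2=4/(1+\cosh\rho)$. By Lemma~\ref{clairaut},
Proposition~\ref{circles} and (\ref{key}),
\[
|H|^2=\frac{\kappa^2}{V^2}=\frac{t^2(1+\cosh\rho)}{1-t^2}.
\]
The maximum of $\cosh\rho$ on $c_t$ is $1/t$, which gives the formula. \bbox

\section{Classification of nodal fibres}

In this section no symmetry is assumed.

\subsection{Nodal fibres in a K\"ahler--Einstein surface}

\begin{definition}
A \emph{Hamiltonian stationary fibration} of an open subset $U$ of a K\"ahler surface
is a smooth map $\Psi:U\to\R^2$ whose level sets are Lagrangian and Hamiltonian
stationary near each regular point. A \emph{nodal fibre} is a compact connected
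component of a level set which contains at least one node and no other kind of
critical point.
\end{definition}
The quantity $d^*\sigma$, computed on the leaves, is a smooth function on the regular
set of $\Psi$. Near a nodal fibre it is therefore enough to require that the smooth
fibres be stationary.

We use the standard description of a nodal fibre with $k$ nodes \cite{Z}. It is a
cycle of $k$ smoothly immersed Lagrangian spheres, whose two branches at a node are
tangent to the planes $a=0$ and $b=0$ of Definition~\ref{node}. For $k=1$ it is one
sphere with a single double point. For $k=2$ it consists of two embedded spheres
meeting at two points. For $k\ge3$ the spheres are embedded and consecutive ones meet
at exactly one point.

\begin{proposition}\label{spheres}
In a K\"ahler--Einstein surface, every sphere in a nodal fibre of a Hamiltonian
stationary fibration is minimal. At each node the two tangent planes have the same
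Lagrangian angle modulo $\pi$.
\end{proposition}
\emph{Proof.} On each sphere the smooth closed form $\sigma$ is coclosed away from
the nodes, hence everywhere. A harmonic one-form on a sphere is zero, so $H=0$.

Choose holomorphic coordinates $\xi$ centred at a node and unitary there, and assume
that $\Psi(0)=0$. As $r\to0$, the maps $r^{-2}\Psi(r\xi)$ converge smoothly on compact
sets to the quadratic part $ab$. The correspondingly rescaled metrics converge to the
flat metric of $\C^2$. Since $ab$ is a submersion away from the origin, the equation
$d^*\sigma=0$ passes to the limit. Hence the cylinder $\Sigma=\{ab=1\}$ is Hamiltonian
stationary in $\C^2$.

The two ends of $\Sigma$ are the graphs $b=1/a$ and $a=1/b$, whose tangent planes
converge to $\{b=0\}$ and $\{a=0\}$. The Lagrangian angle therefore has a limit at
each end. In particular it has degree zero around the cylinder, so it lifts to a
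bounded real harmonic function on $\Sigma$. Each end is bi-Lipschitz to the exterior
of a Euclidean disc, so $\Sigma$ is parabolic and this function is constant. Its two
limits are Lagrangian angles of the two planes. \bbox

\subsection{The five symmetric spaces}

\begin{theorem}\label{rigid}
Let $M$ be $\C^2$, $\CP^2$, the complex hyperbolic plane, $\CP^1\times\CP^1$ or the
bidisc, with its symmetric K\"ahler--Einstein metric. Some open subset of $M$ carries
a Hamiltonian stationary fibration with a nodal fibre if and only if
$M=\CP^1\times\CP^1$. In that case every such fibration has exactly one nodal fibre,
and a holomorphic isometry maps it to $L_{2,0}$.
\end{theorem}
\emph{Proof.} Existence is Theorem~\ref{main}. Conversely, by
Proposition~\ref{spheres} a nodal fibre contains a minimal Lagrangian immersion of a
sphere which is injective away from finitely many points.

The three noncompact spaces are simply connected and nonpositively curved. They carry
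a strictly convex function, so they contain no closed minimal surface. In $\CP^2$ every
minimal Lagrangian immersion of a sphere is totally geodesic, by a theorem of Yau
\cite{Y}. It is thus a double covering of a real projective plane, which contradicts
injectivity.

Let $M=\CP^1\times\CP^1$. Its minimal Lagrangian spheres are the graphs of
orientation reversing isometries \cite{CU2}, and we recall the short argument. The
components $u,v$ of a conformal parametrization are harmonic maps between two-spheres,
so they are weakly conformal. The Lagrangian condition says that their Jacobians are
opposite. Hence each of them induces one half of the metric of the surface. They are
therefore diffeomorphisms, and $v\circ u^{-1}$ is an isometry which reverses
orientation.

These spheres are embedded, so $k\ne1$. Two distinct ones meet over the fixed points
of a nontrivial rotation, hence at exactly two points. This excludes $k\ge3$. It also
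shows that two nodal fibres cannot be disjoint, so there is only one.

After a holomorphic isometry its two spheres are $\bar z_1z_2=1$ and
$\bar z_1z_2=e^{i\varphi}$, with $0<\varphi<2\pi$. In the coordinates $(z,\zeta)$ near
$(0,\infty)$ they are the planes $\zeta=\bar z$ and $\zeta=e^{-i\varphi}\bar z$. On
these, $dz\wedge d\zeta$ equals $dz\wedge d\bar z$ and $e^{-i\varphi}dz\wedge d\bar z$
respectively. By Proposition~\ref{spheres}, $\varphi=\pi$. Multiplying $z_2$ by $i$
now gives $L_{2,0}$. \bbox

In particular, none of the almost toric fibrations of $\CP^2$ with nodes used in
\cite{A,V} is symplectically equivalent to a Hamiltonian stationary one.

\section{Further cases}

\subsection{Other circle actions on $\CP^1\times\CP^1$}

Let $p,q$ be coprime positive integers, and let $K$ act by
$(e^{ip\theta}z_1,e^{iq\theta}z_2)$. Take $w=z_1^q/z_2^p$ and
$Z=\{pI_1+qI_2=p+q\}$ in $(\C^*)^2$. The isometry $\iota$ preserves $Z$ and reverses
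$\rho$ and $\psi$. So $F$ is even in $\rho$, and $x$ is odd after adding a constant.

For large $\kappa$ the function $u=\kappa x/F$ increases from $-1$ to $1$ on an
interval $[-\rho_0,\rho_0]$, with derivative at least a fixed positive multiple of
$\kappa$. The function
\[
g(\rho)=\int_\rho^{\rho_0}\frac{u}{\sqrt{1-u^2}}
\]
is even, positive inside the interval, and of size $O(1/\kappa)$. Its square is
analytic with simple zeros at the ends. Thus $\psi=\pm g(\rho)$ is a smooth embedded
contractible closed curve, along which $\psi'=u$. By Lemma~\ref{clairaut} it defines
an embedded Hamiltonian stationary torus. As $\kappa\to\infty$ these tori shrink to a
closed geodesic of slope $q/p$ in the product of the equators.

\subsection{The bidisc}

For the metric $\sum_j4|dz_j|^2/(1-r_j^2)^2$ we have $I_j=2r_j^2/(1-r_j^2)$. With
$w=z_1/z_2$ one finds
\[
F\sinh\rho=I_1-I_2,\qquad F\cosh\rho=I_1+I_2+I_1I_2,\qquad V^2=\sum_jI_j(2+I_j).
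\]
Every level $\mu=m>0$ is a three-sphere. The proof of Theorem~\ref{main} shows that
the complement of $\{z_1=\pm z_2\}$ is fibred by embedded Hamiltonian stationary tori
$L_{m,t}$, none of which is flat.

The circles $\{\tau=0\}$ and $\{|w|=1\}$ both bisect the reduced sphere. So $L_{m,0}$
is Hamiltonian isotopic to the product torus $\{I_1=I_2=m/2\}$. Its area is
\[
4\pi\int_{\R}\frac{m+I_1I_2}{\cosh\rho}\,d\rho\;<\;4\pi^2\Big(m+\frac{m^2}{4}\Big),
\]
and the right side is the area of the product torus. In the bidisc the homogeneous
torus with equal radii is therefore beaten, within its own Hamiltonian isotopy class,
by a stationary torus which is not homogeneous.

\subsection{Higher dimensions}

In $\CP^n$ with $n\ge3$, normalize the homogeneous coordinates by $\sum|z_j|^2=1$ and
take $w=z_0z_1/(z_2z_3)$. Then $F=|z_0\cdots z_n|$. Along a level $Z$ the quantities
$|z_0|^2$ and $|z_1|^2$ have the form $\mathrm{const}+2x$, while $|z_2|^2$ and
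$|z_3|^2$ have the form $\mathrm{const}-2x$. The other moduli are constant, and $\rho$
increases from $-\infty$ to $\infty$ with $x$. The terms in $x^2$ cancel in
\[
F\sinh\rho=\tfrac12\big(|z_0z_1|^2-|z_2z_3|^2\big)\prod_{j\ge4}|z_j| .
\]
So Proposition~\ref{circles} applies on every level, and the tori $L_{c_t}$ with
$0<|t|<1$ fibre a dense open subset of $\CP^n$ by Hamiltonian stationary tori. The
same computation works in $\C^n$ for $n\ge4$.

\end{document}
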